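\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{mathptmx}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\rat}{\mathrm{rat}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Peano continua, local cut points and measures with discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the locally connected continua on which zero topological entropy forces all invariant measures to have discrete spectrum. They are those containing no copy of the Gehman dendrite, or equivalently, those in which all but countably many points are local cut points. The first criterion remains valid in a larger class of spaces, which includes all quasi-graphs. In particular, a dendrite has this property if and only if it has countably many endpoints, which answers a question of Li, Oprocha and Zhang.

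For zero entropy maps on the spaces satisfying the criterion, we also show that every ergodic measure is isomorphic to a periodic orbit, an odometer or a rotation of finitely many circles, and we deduce the M\"obius Disjointness Conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, a \textit{dynamical system} $(X,f)$ consists of a compact metric space $(X,d)$ and a continuous, not necessarily invertible, map $f\colon X\to X$.

An invariant measure with discrete spectrum has zero entropy, and on some one-dimensional spaces there is a kind of converse. Let us say that $X$ has \textit{property (DS)} if, for every continuous map $f\colon X\to X$ with zero topological entropy, all invariant measures of $f$, ergodic or not, have discrete spectrum. One reason for interest in this property is a theorem of Huang, Wang and Ye \cite{HWY}, by which it implies Sarnak's M\"obius Disjointness Conjecture on $X$. Li, Oprocha and Zhang raised the following problem.

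\begin{que}[{\cite[Question 1.1]{LOZ}}]\label{q:main}
Which one-dimensional continua have property (DS)?
\end{que}

Their main theorem \cite[Theorem 1.2]{LOZ} establishes (DS) for quasi-graphs, a class from \cite{MS} containing all graphs and the Warsaw circle. They also showed that (DS) fails for the Gehman dendrite, hence for each dendrite with uncountably many endpoints, and asked whether it holds for all remaining dendrites \cite[Question 1.4]{LOZ}. Fory\'s-Krawiec, Hant\'akov\'a, Kupka, Oprocha and Roth \cite[Theorem 4.3]{FHKOR}, building on Askri's description of minimal sets \cite{Askri}, proved that it does when the \emph{closure} of the set of endpoints is countable. They left open the case of a countable set of endpoints with uncountable closure. Their proof uses free arcs to pass to interval maps, while a dendrite with countably many endpoints need not have any free arc.

We answer Question~\ref{q:main} for all \textit{Peano continua}, that is, locally connected continua, and at the same time for a class of spaces related to them as quasi-graphs are related to graphs. Call a set $P\subset X$ \textit{convex} if it contains every arc of $X$ whose endpoints are in $P$. We say that a compact metric space is \textit{quasi-Peano} if it is the union of an increasing sequence of compact, locally connected, convex sets. Peano continua and quasi-graphs are quasi-Peano. A point $x$ of a locally connected space is a \textit{local cut point} if $O\setminus\{x\}$ is disconnected for some connected open set $O\ni x$. Our main result is the following.

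\begin{thm}\label{thm:main}
For a quasi-Peano space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $X$ has property (DS);
\item all ergodic measures of all continuous maps $f\colon X\to X$ with zero topological entropy have discrete spectrum;
\item $X$ contains no homeomorphic copy of the Gehman dendrite.
\end{enumerate}
If $X$ is a Peano continuum, then they are also equivalent to:
\begin{enumerate}
\item[(4)] all but countably many points of $X$ are local cut points.
\end{enumerate}
\end{thm}

For instance, the Hawaiian earring has (DS) and the Sierpi\'nski gasket does not. The next corollary contains the theorems of \cite{LOZ} and \cite{FHKOR} quoted above and answers \cite[Question 1.4]{LOZ} affirmatively.

\begin{cor}\label{cor:arcs}
Let $X$ be a compact metric space which is a countable union of arcs and points, and in which every arc component contains only finitely many simple closed curves. Then $X$ is quasi-Peano and has property (DS). This applies to all quasi-graphs and to all dendroids with countably many endpoints. A dendrite has property (DS) if and only if its set of endpoints is countable.
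\end{cor}

For ergodic measures we can say much more than that the spectrum is discrete. Below, $\T$ is the circle group and $\Z_k=\Z/k\Z$.

\begin{thm}\label{thm:ergodic}
Let $X$ be a quasi-Peano space with no copy of the Gehman dendrite, and let $(X,f)$ have zero topological entropy. Then every ergodic measure of $f$ is measure-theoretically isomorphic to a periodic orbit, to an odometer, or to an ergodic rotation of $\T\times\Z_k$ for some $k\geq1$. The last case is possible only if $X$ contains a simple closed curve.
\end{thm}

On a Peano continuum without property (DS), the same method locates the measures which are responsible for the failure.

\begin{thm}\label{thm:peano}
Let $X$ be any Peano continuum, let $(X,f)$ have zero topological entropy, and let $\mu$ be an invariant measure such that the orbit of $\mu$-almost every point contains a local cut point. Then $\mu$ has discrete spectrum. If $\mu$ is ergodic, then the conclusions of Theorem~\ref{thm:ergodic} hold for $\mu$.
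\end{thm}

Thus, for a zero entropy map of an arbitrary dendrite, an ergodic measure which is neither periodic nor an odometer is concentrated on the set of endpoints.

M\"obius disjointness for maps of dendrites and local dendrites was studied in \cite{AAM,AD,FHKOR,LOZ}. Together with \cite{HWY}, Theorem~\ref{thm:main} gives the following, where $\boldsymbol{\mu}$ is the M\"obius function.

\begin{cor}\label{cor:mobius}
Let $X$ be a quasi-Peano space with no copy of the Gehman dendrite, for example a dendrite with countably many endpoints. If $(X,f)$ has zero topological entropy, then for all $x\in X$ and all continuous $\varphi\colon X\to\C$,
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\boldsymbol{\mu}(n)\varphi(f^n(x))=0.
\]
\end{cor}

In contrast with \cite{LOZ,FHKOR}, we use no description of $\omega$-limit sets. If $\mu$ does not have discrete spectrum, then its relatively independent self-joining over the Kronecker factor has mass off the diagonal. This joining was used by Huang, Maass and Ye \cite{HMY} to find sequence entropy pairs. Near a typical local cut point, it forces short arcs to be stretched out of a set with a two-point boundary, and this produces a kind of horseshoe.

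The remaining sections are arranged as follows. Section~\ref{sec:tools} collects what we need about joinings and local cut points. In Section~\ref{sec:dyn} we study zero entropy maps on quasi-Peano spaces and prove Theorems~\ref{thm:ergodic} and~\ref{thm:peano}. In Section~\ref{sec:gehman} we treat spaces containing the Gehman dendrite and complete the proofs of Theorem~\ref{thm:main} and Corollaries~\ref{cor:arcs} and~\ref{cor:mobius}.

\section{Invariant measures and local cut points}\label{sec:tools}

This section has two independent parts. The first concerns arbitrary dynamical systems, and the second is purely topological.

We follow \cite{Nadler} for continuum theory and \cite{Walters} for ergodic theory. A \textit{dendrite} is a Peano continuum without simple closed curves, and a \textit{dendroid} is an arcwise connected, hereditarily unicoherent continuum. An \textit{endpoint} of a dendroid is a point which is an endpoint of every arc containing it. Finite sets are regarded as countable. We often use the facts that continuous images of arcs, and connected open subsets of compact locally connected metric spaces, are arcwise connected \cite[Chapter VIII]{Nadler}.

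\subsection{Joinings and discrete spectrum}
Let $\mu$ be an invariant Borel probability measure of a dynamical system $(X,f)$. Let $U\varphi=\varphi\circ f$ be the Koopman isometry of $L^2(\mu)$, and let $E$ be the orthogonal projection onto the closed linear span of its eigenfunctions. Thus $\mu$ has \textit{discrete spectrum} when $E$ is the identity. The following classical facts need neither ergodicity nor invertibility (see \cite[Chapters 16 and 17]{EFHN}):
\begin{itemize}
\item $E$ is a conditional expectation, and $EU=UE$;
\item if $E\varphi=0$, then for each $\psi\in L^2(\mu)$ we have $\langle \psi,U^n\varphi\rangle\to0$ along a set of integers $n$ of density one.
\end{itemize}
Put $T=f\times f$ and let $\Delta$ be the diagonal of $X\times X$. The relatively independent self-joining of $\mu$ over the Kronecker factor is the Borel probability measure $\lambda$ on $X\times X$ given by
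\begin{equation}\label{eq:joining}
\lambda(A\times B)=\int E1_A\cdot E1_B\,d\mu=\langle 1_A,E1_B\rangle .
\end{equation}
It is $T$-invariant and both its marginals are $\mu$.

\begin{lem}\label{lem:joining}
With the above notation:
\begin{enumerate}
\item if $\lambda(\Delta)=1$, then $\mu$ has discrete spectrum;
\item for $\lambda$-almost every $(x,y)\notin\Delta$ the orbit of $x$ is infinite;
\item if $B,C$ are Borel sets and $\lambda(C\times B)>0$, then for some $n\geq1$ the set $f^n(C)$ meets both $C$ and $B$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For each Borel set $A$ we have $\|E1_A\|^2=\lambda(A\times A)=\|1_A\|^2$, so $E1_A=1_A$.

(2) By the Poincar\'e recurrence theorem, almost every point with a finite orbit is periodic. If $A$ is a Borel set of fixed points of $f^k$, then $A\subset f^{-k}A$, and so $U^k1_A=1_A$. Hence $1_A$ is a finite sum of eigenfunctions, and $\lambda(A\times(X\setminus A))=0$. Countably many such products cover all pairs $(x,y)$ with $x$ periodic and $y\neq x$.

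(3) Both $\langle1_C,E1_B\rangle$ and $\langle 1_C,E1_C\rangle=\|E1_C\|^2$ are positive, say larger than $2\eps>0$. Consider the set of $n$ such that
\[
\|U^nE1_A-E1_A\|<\eps\quad\text{for }A=B\text{ and }A=C.
\]
Approximating by finite sums of eigenfunctions, we see that it contains a set of the form $\{n: |\zeta_i^n-1|<\delta \text{ for } i=1,\dots,r\}$ with $\zeta_i\in\T$ and $\delta>0$. So it has bounded gaps. Therefore it contains some $n\geq 1$ for which also $|\langle1_C,U^n(1_A-E1_A)\rangle|<\eps$ for $A=B$ and $A=C$. For this $n$ and both choices of $A$ we get $\mu(C\cap f^{-n}A)=\langle 1_C,U^n1_A\rangle>0$.
\end{proof}

\subsection{The structure of the set of local cut points}
Throughout this subsection $P$ is a compact, locally connected metric space.

A \textit{passage} in $P$ is a triple $(W,I,S)$ with the following properties:
\begin{itemize}
\item $W\subset P$ is compact, $I\subset W$ is an arc with endpoints $a,b$, and $W\setminus\{a,b\}$ is open in $P$;
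\item $S$ is a relatively closed subset of $I\setminus\{a,b\}$;
\item every $s\in S$ separates $a$ from $b$ in $W$, that is, $W$ is the union of compact sets $W_s^-\ni a$ and $W_s^+\ni b$ with $W_s^-\cap W_s^+=\{s\}$.
\end{itemize}
We order $I$ from $a$ to $b$ and use interval notation for its subarcs. Note that $[a,s]\subset W_s^-$ and $[s,b]\subset W_s^+$.

The next lemma is a version of Whyburn's theorem that all but countably many local separating points of a continuum have order two (see \cite{Whyburn}). We prove it in the form we need.

\begin{lem}\label{lem:passages}
The local cut points of $P$ form a Borel set. There is a countable family $\mathcal W(P)$ of passages such that all but countably many local cut points $x$ have the following property: for every $\eps>0$ there is $(W,I,S)\in\mathcal W(P)$ with $x\in S$ and $\diam W<\eps$.
\end{lem}
\begin{proof}
Fix a countable base of connected open sets and a countable dense subset of $P$. For a basic set $V$ and distinct points $p,q\in V$ of the dense set, let $S(V,p,q)$ consist of all $x\in V\setminus\{p,q\}$ such that $p$ and $q$ lie in different components of $V\setminus\{x\}$. All these points are local cut points. Conversely, let $O\ni x$ be a connected open set with $O\setminus\{x\}$ disconnected. The components of $O\setminus\{x\}$ are open and have $x$ in their closures, so a basic set $V$ with $x\in V\subset O$ meets two of them. Hence $x$ belongs to some $S(V,p,q)$.

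It is now enough to consider one set $S^*=S(V,p,q)$. Fix an arc $A\subset V$, ordered from $p$ to $q$. The set $S^*\cup\{p,q\}$ is the intersection of all arcs in $V$ from $p$ to $q$, so it is a closed subset of $A$. This proves the first assertion. Let $S_0$ be a countable dense subset of $S^*$. For $a<b$ in $S_0$, let $O(a,b)$ be the component of $V\setminus\{a,b\}$ containing the open subarc $(a,b)$ of $A$. If $\overline{O(a,b)}\subset V$, then $\overline{O(a,b)}=O(a,b)\cup\{a,b\}$, and
\[
\bigl(\overline{O(a,b)},\ [a,b],\ S^*\cap(a,b)\bigr)
\]
is a passage. We put all these passages into $\mathcal W(P)$.

Suppose that $x\in S^*$ and $V\setminus\{x\}$ has a component $R$ containing neither $p$ nor $q$. Then $R$ is a component of $V\setminus A$, and its boundary in $V$ is $\{x\}$. Since $V\setminus A$ has countably many components, there are only countably many such $x$. So all but countably many $x\in S^*$ are accumulated by $S^*$ from both sides in $A$ and are such that $V\setminus\{x\}$ has exactly two components. Fix such a point $x$, choose $a_k<x<b_k$ in $S_0$ converging to $x$, and put $O_k=O(a_k,b_k)$. It remains to show that $\diam O_k\to0$.

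If not, then by connectedness there is $r>0$ such that the closed $r$-ball around $x$ lies in $V$ and, along a subsequence, there are points $z_k\in O_k$ with $d(z_k,x)=r$ converging to some $z\in V\setminus\{x\}$. By symmetry, assume that $z$ and $p$ are in the same component of $V\setminus\{x\}$. An arc from $z$ to $p$ in this component, together with a small connected neighborhood of $z$, forms a connected subset of $V$ at positive distance from $x$. For large $k$ this set contains $z_k$ and misses $a_k$ and $b_k$, so $p\in O_k$. Then $O_k\cup[x,q]$ is a connected subset of $V\setminus\{a_k\}$ containing $p$ and $q$, contrary to $a_k\in S^*$.
\end{proof}

Let $(W,I,S)$ be a passage. A \textit{block} is a set $C=S\cap[s,t]$, where $s<t$ belong to $S$. A \textit{crossing} of $C$ is any arc in $W$ with endpoints $s$ and $t$. For blocks $C,C'$ we write $C<C'$ if $\max C<\min C'$. Any two disjoint blocks are comparable in this sense.

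\begin{lem}\label{lem:crossings}
Let $(W,I,S)$ be a passage.
\begin{enumerate}
\item An arc in $W$ with endpoints $u<v$ in $I$ contains $S\cap[u,v]$, and hence contains a crossing of every block lying in $[u,v]$. In particular, every crossing of a block $C$ contains $C$.
\item If $C<C'$ are blocks, then there is $\eta>0$ such that every crossing of $C$ is at distance greater than $\eta$ from every crossing of $C'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every point of $S\cap(u,v)$ separates $u$ from $v$ in $W$.

(2) Put $t=\max C$ and $s=\min C'$, and let $\gamma$ be a crossing of $C$. The set $\gamma\setminus\{t\}$ is connected and contains $\min C$, so $\gamma\subset W_t^-$. In particular $s\notin\gamma$, and therefore $\gamma\subset W_t^-\cap W_s^-$. Symmetrically, all crossings of $C'$ lie in $W_t^+\cap W_s^+$. These two compact sets are disjoint, because $t\neq s$.
\end{proof}

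We use the following model of the \textit{Gehman dendrite} $D$. For a nonempty binary word $w$, let $w^-$ be $w$ without its last letter. Take a vertex $v_w$ for each finite binary word $w$, join $v_{w^-}$ to $v_w$ by an edge $e_w$ whenever $w\neq\emptyset$, and compactify this tree by its set of ends $\{0,1\}^{\N}$. The ends are the endpoints of $D$. For dendrites, the next result is \cite[Proposition 6.8]{ACPS}.

\begin{prop}\label{prop:gehman}
If uncountably many points of $P$ are not local cut points, then $P$ contains a copy of the Gehman dendrite.
\end{prop}
\begin{proof}
Passing to condensation points, we find a nonempty set $K$ without isolated points, no point of which is a local cut point.

\smallskip
\noindent\textbf{Claim.} Let $\alpha$ be an arc from a point $c$ to a point $x\in K$, and let $O$ be a connected open neighborhood of $x$ with $c\notin O$. Then there are $y\in K$ and a simple triod in $\alpha\cup O$ with endpoints $c,x,y$, whose legs ending at $x$ and $y$ lie in $O$.

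\begin{proof}[Proof of Claim]
Choose $y\in K\cap O\setminus\{x\}$ and an arc $\beta\subset O$ from $x$ to $y$. Neither $x$ nor $y$ is a local cut point, so the open set $O\setminus\{x,y\}$ is connected, and hence arcwise connected. The arc $\alpha$ enters this set before its first visit to $\{x,y\}$. So there is an arc in $(\alpha\cup O)\setminus\{x,y\}$ from $c$ to a point of $\beta$. Cut it at its first point in $\beta$ and add $\beta$.
\end{proof}

We construct finite trees $Y_n\subset P$ with edges $e'_w$ for $|w|<n$ and terminal edges $\alpha_w$ for $|w|=n$, where $\alpha_w$ runs from a point $c_w$ to an endpoint $x_w\in K$ of $Y_n$. Let $Y_0=\alpha_\emptyset$ be any arc ending at a point of $K$. Given $Y_n$, choose for $|w|=n$ connected open neighborhoods $O_w$ of $x_w$ with diameters less than $2^{-n}$ and pairwise disjoint closures. Take them so small that $\overline{O_w}$ misses $c_w$ and all edges of $Y_n$ other than $\alpha_w$, and that $\overline{O_w}\subset O_{w^-}$ if $n\geq1$. Replace each $\alpha_w$ by the triod in $\alpha_w\cup O_w$ given by the Claim. Call its leg containing $c_w$ the edge $e'_w$, and call the other legs $\alpha_{w0},\alpha_{w1}\subset O_w$. This triod can meet the other triods and the earlier edges $e'_u$ only at $c_w$, so we obtain a tree $Y_{n+1}$.

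Now map each edge $e_w$ of $D$, $w\neq\emptyset$, homeomorphically onto $e'_w$, preserving its direction, and map an end $\omega$ to the only point of $\bigcap_n\overline{O_{\omega_1\dots\omega_n}}$. The part of $D$ beyond $v_w$ goes into $\overline{O_w}$, so this map is continuous. It is injective on the union of the edges. Moreover, the sets $\overline{O_w}$ with $|w|=n$ are pairwise disjoint and miss all $e'_u$ with $|u|<n$. Hence the map is injective on $D$, and so it is an embedding.
\end{proof}

\section{Dynamics on quasi-Peano spaces}\label{sec:dyn}

We first give examples of quasi-Peano spaces. Then we show that, for a zero entropy map, invariant measures whose typical orbits pass through local cut points have discrete spectrum, and we classify the ergodic ones.

\subsection{Preliminaries on quasi-Peano spaces}

\begin{prop}\label{prop:examples}
Let $X$ be a compact metric space which is a countable union of arcs and points, and in which every arc component contains only finitely many simple closed curves. Then $X$ is quasi-Peano and contains no copy of the Gehman dendrite.
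\end{prop}
\begin{proof}
Write $X=\bigcup_{j\geq1}A_j$, where each $A_j$ is an arc or a point, and put $P_0=\emptyset$. Inductively, add to $P_{j-1}\cup A_j$ finitely many arcs to obtain a set $P_j$ with the following property: for every arc component $Z$ of $X$ meeting $P_j$, the set $P_j\cap Z$ is arcwise connected and contains all simple closed curves of $Z$. As a finite union of arcs and points, $P_j$ is compact and locally connected. If it were not convex, some arc would meet it exactly in its two endpoints. Together with an arc in $P_j$, this arc would form a simple closed curve which meets $P_j$ and is not contained in it, a contradiction.

Suppose that $X$ contains a copy $D$ of the Gehman dendrite. Some arc $A_j$ contains uncountably many endpoints of $D$. So there are endpoints $s<u<t$ of $D$ on $A_j$ with the subarc $[s,t]$ arbitrarily small. The arc in $D$ from $s$ to $t$ is then small too, and it differs from $[s,t]$ because it misses $u$. Hence the arc component of $A_j$ contains arbitrarily small simple closed curves, which is impossible.
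\end{proof}

For the rest of this section we fix a quasi-Peano space $X$, sets $P_1\subset P_2\subset\cdots$ as in the definition, and a continuous map $f\colon X\to X$. If $X$ is a Peano continuum, we take $P_j=X$. Put
\[
L=\{x\in X: x\text{ is a local cut point of }P_j\text{ for all sufficiently large }j\}.
\]
This is a Borel set by Lemma~\ref{lem:passages}. We call an invariant measure $\mu$ \textit{admissible} if the orbit of $\mu$-almost every point is finite or meets $L$.

\begin{rem}\label{rem:admissible}
If $X$ contains no copy of the Gehman dendrite, then $X\setminus L$ is countable, by Proposition~\ref{prop:gehman} applied to each $P_j$. Atoms of invariant measures are periodic points, so in this case every invariant measure is admissible.
\end{rem}

Let $(W,I,S)$ be a passage in $P=P_j$ with $I=[a,b]$, and let $M$ be a block. An \textit{exit from $M$} is an arc in $W$ joining a point of $M$ to $a$ or to $b$. Convexity enters our arguments only through the following observation.

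\begin{lem}\label{lem:exit}
An arc in $X$ from a point of $M$ to a point of $P$ either lies in $W$ or begins with an exit from $M$. An exit from $M$ contains crossings of all blocks $C<M$ or crossings of all blocks $C>M$.
\end{lem}
\begin{proof}
The arc lies in $P$ by convexity. If it leaves the set $W\setminus\{a,b\}$, which is open in $P$, then its first point outside this set belongs to the closed set $W$, so it is $a$ or $b$. The second assertion follows from Lemma~\ref{lem:crossings}(1).
\end{proof}

\begin{lem}\label{lem:locate}
Let $\rho$ be a $T$-invariant Borel probability measure on $X\times X$ with $\rho(\Delta)<1$. Assume that for $\rho$-almost every $(x,y)\notin\Delta$ the orbit of $x$ is infinite and meets $L$. Then for some $j$ there is a passage $(W,I,S)$ in $P_j$ with $\rho(S\times(P_j\setminus W))>0$.
\end{lem}
\begin{proof}
The sets $\Delta\subset T^{-n}\Delta$ have equal measure, so almost every orbit starting off $\Delta$ stays off $\Delta$. Such an orbit almost surely visits the set of pairs $(x,y)$ for which $x\in L$, the orbit of $x$ is infinite and $y\neq x$. By invariance, this set has positive measure. The first marginal of $\rho$ is $f$-invariant, so it has no atoms at points with infinite orbits. We may therefore discard the countably many $x$ which are exceptional in Lemma~\ref{lem:passages} for some $P_j$.

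For a remaining pair $(x,y)$, take $j$ such that $y\in P_j$ and $x$ is a local cut point of $P_j$. There is $(W,I,S)\in\mathcal W(P_j)$ with $x\in S$ and $\diam W<d(x,y)$, and then $(x,y)\in S\times(P_j\setminus W)$. There are only countably many such products, so one of them has positive measure.
\end{proof}

\subsection{Topological entropy and discrete spectrum}
The following criterion replaces the horseshoes used for graph maps in \cite{LM}. The covered blocks and the covering time are allowed to depend on the crossing. The counting argument is a standard one; compare Kato's work on continuum-wise expansive homeomorphisms \cite{Kato}.

\begin{lem}\label{lem:entropy}
Let $\mathcal C$ be a finite family of at least two pairwise disjoint blocks of a passage, and let $N\geq1$. Assume that for every crossing $\gamma$ of a member of $\mathcal C$ there is $0\leq n\leq N$ such that $f^n(\gamma)$ contains crossings of two different members of $\mathcal C$. Then $\htop(f)\geq\frac1N\log2$.
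\end{lem}
\begin{proof}
By Lemma~\ref{lem:crossings}(2), there is $\eta>0$ such that crossings of different members of $\mathcal C$ are more than $\eta$ apart. We define crossings $\gamma_w$ and times $t_w$ for nonempty binary words $w$. Let $\gamma_0,\gamma_1$ be crossings of two different members of $\mathcal C$, and let $t_0=t_1=0$. Given $\gamma_w$, choose $n_w\leq N$ and crossings $\gamma_{w0},\gamma_{w1}\subset f^{n_w}(\gamma_w)$ of two different members, and put $t_{w0}=t_{w1}=t_w+n_w$.

Let $w$ have length $k$. Taking successive preimages of a point of $\gamma_w$, we find $x_w$ such that $f^{t_u}(x_w)\in\gamma_u$ for all nonempty prefixes $u$ of $w$. If $w\neq w'$ have length $k$ and $u$ is their longest common prefix, then the orbits of $x_w$ and $x_{w'}$ are more than $\eta$ apart at the time $t_{u0}=t_{u1}<kN$. So for every $k$ there is a $(kN,\eta)$-separated set with $2^k$ elements.
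\end{proof}

We come to the central step of the paper.

\begin{thm}\label{thm:discrete}
If $\htop(f)=0$, then every admissible invariant measure has discrete spectrum.
\end{thm}
\begin{proof}
Suppose that $\mu$ is admissible and does not have discrete spectrum, and let $\lambda$ be given by \eqref{eq:joining}. By Lemmas~\ref{lem:joining} and~\ref{lem:locate}, there is a passage $(W,I,S)$ in some $P=P_j$ such that $\lambda(S\times B)>0$, where $B=P\setminus W$.

Almost every point of $S\times B$ returns to this set infinitely often under $T$. By Lemma~\ref{lem:joining}(2), the first coordinates of the returns are almost surely pairwise distinct. Five of them can be enclosed in five pairwise disjoint subarcs of $I\setminus\{a,b\}$ with endpoints in a fixed countable dense subset of $I$. One of the countably many choices of subarcs works for a set of pairs of positive measure. Intersecting these subarcs with $S$, we obtain sets
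\[
C_1<C_2<M<C_3<C_4
\]
such that, with positive $\lambda$-probability, an orbit visits $M\times B$ and each $C_i\times B$. In particular, these five products have positive measure. Since atoms of $\mu$ are periodic, Lemma~\ref{lem:joining}(2) shows that the five sets are uncountable, so they are blocks.

Fix $i\in\{1,2,3,4\}$. Almost every orbit which visits $M\times B$ does so infinitely often. Hence, with positive probability, a visit to $C_i\times B$ is followed by a visit to $M\times B$. By invariance there is $m\geq1$ with
\[
\lambda\bigl((C_i\times B)\cap T^{-m}(M\times B)\bigr)>0 .
\]
Put $C=C_i\cap f^{-m}M$. Then $\lambda(C\times f^{-m}B)>0$, so by Lemma~\ref{lem:joining}(3) some image $f^n(C)$ meets both $C\subset f^{-m}M$ and $f^{-m}B$. For $n_i=n+m$, the set $f^{n_i}(C_i)$ thus meets both $M$ and $B$.

Let $\gamma$ be any crossing of $C_i$. Since $\gamma\supset C_i$, the arcwise connected set $f^{n_i}(\gamma)$ contains an arc from $M$ to $B$. By Lemma~\ref{lem:exit}, it contains crossings of $C_1$ and $C_2$, or crossings of $C_3$ and $C_4$. Lemma~\ref{lem:entropy}, with $N=\max_i n_i$, gives $\htop(f)>0$, a contradiction.
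\end{proof}

\subsection{Ergodic measures}
We need two classical theorems. By the Halmos--von Neumann theorem \cite[Chapter 3]{Walters}, an ergodic measure with discrete spectrum and group of eigenvalues $\Lambda\subset\T$ is isomorphic to an ergodic rotation of the compact group dual to the discrete group $\Lambda$, and eigenfunctions correspond to multiples of characters. By Banach's indicatrix theorem \cite{Banach}, a continuous real function of bounded variation on $[0,1]$ takes Lebesgue almost every value only finitely many times.

The following lemma will be used to exclude irrational eigenvalues when there are no simple closed curves. It rests on the familiar Helly property of subtrees.

\begin{lem}\label{lem:helly}
Assume that $X$ contains no simple closed curve, and let $J$ be an arc with $\mu(J)>0$ for some invariant measure $\mu$. Then there is $k\geq1$ such that, for each positive multiple $m$ of $k$, we have $f^n(J)\cap f^{n+m}(J)\neq\emptyset$ for all sufficiently large $n$.
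\end{lem}
\begin{proof}
Two points of $X$ are joined by at most one arc, and so the arcs joining three points in pairs have a common point. Consequently, any three pairwise intersecting arcwise connected sets have a common point.

By Poincar\'e recurrence, $J\cap f^k(J)\neq\emptyset$ for some $k\geq 1$. Put $Q_n=f^{kn}(J)$. Let $\Gamma$ be the set of all $l\geq1$ such that $Q_n\cap Q_{n+l}\neq\emptyset$ for some $n$, and hence for all larger $n$. It suffices to show that $\Gamma$ contains every positive integer. We have $1\in\Gamma$, and $\Gamma$ is infinite by Poincar\'e recurrence for $f^k$.

Suppose that $p\geq2$ is the least positive integer outside $\Gamma$, and let $q$ be the least element of $\Gamma$ greater than $p$. Since $1,p-1,q\in\Gamma$, for large $n$ the set
\[
R=Q_{n+1}\cup Q_{n+p}\cup Q_{n+p+1}\cup\dots\cup Q_{n+q-1}
\]
is arcwise connected, and the sets $Q_n$, $R$, $Q_{n+q}$ intersect pairwise. So they have a common point. If it lies in $Q_{n+1}$, then $q-1\in\Gamma$. Otherwise it lies in $Q_{n+l}$ for some $p\leq l\leq q-1$, and then $l\in\Gamma$. Both are impossible, because $\Gamma$ misses $\{p,\dots,q-1\}$.
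\end{proof}

\begin{thm}\label{thm:classification}
Assume that $\htop(f)=0$ and let $\mu$ be an admissible ergodic measure. Then $\mu$ is isomorphic to a periodic orbit, to an odometer, or to an ergodic rotation of some $\T\times\Z_k$. In the last case $X$ contains a simple closed curve.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:discrete}, $\mu$ has discrete spectrum; in particular, $U$ is unitary. Let $\Lambda$ be the group of eigenvalues. If it consists of roots of unity, then $\mu$ is isomorphic to a periodic orbit or an odometer. Assume that it does not. Then $\mu$ is non-atomic and almost every orbit is infinite. We shall show that $X$ contains a simple closed curve and that $\Lambda\cong\Z\times\Z_k$ for some $k$.

Let $E_l$ be the conditional expectation onto the $U^l$-invariant functions. The operators $E_{r!}$ increase to a conditional expectation $E_\rat$, which commutes with $U$ and projects onto the closed span of the eigenfunctions whose eigenvalues are roots of unity. Define $\lambda_\rat$ by \eqref{eq:joining} with $E_\rat$ in place of $E$. As $E_\rat$ is not the identity, the proof of Lemma~\ref{lem:joining}(1) gives $\lambda_\rat(\Delta)<1$. By Lemma~\ref{lem:locate}, there is a passage $(W,I,S)$ in some $P=P_j$ with $\lambda_\rat(S\times B)>0$, where $B=P\setminus W$. The measure $A\mapsto\lambda_\rat(A\times B)$ on $S$ is non-atomic, because it is dominated by $\mu$. So there are blocks
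\[
C_1<C_2<C_3<C_4<M<C_5<C_6<C_7<C_8
\]
to which this measure, and hence also $\mu$, gives positive mass. In particular,
\begin{equation}\label{eq:positive}
\int E_\rat1_M\cdot E_\rat1_B\,d\mu=\langle 1_M,E_\rat1_B\rangle>0.
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{The space $X$ contains a simple closed curve.}

Suppose not. Then each $C_i$ has a unique crossing $J_i$, and these are pairwise disjoint subarcs of $I$. Fix $i$, and let $k$ be given by Lemma~\ref{lem:helly} for $J_i$. By \eqref{eq:positive}, we have $\langle1_M,E_l1_B\rangle>0$ for some multiple $l$ of $k$. The mean ergodic theorem for $U^l$ gives a positive multiple $m$ of $l$ with $\mu(M\cap f^{-m}B)>0$. By ergodicity, some $x\in J_i$ visits $M\cap f^{-m}B$ infinitely often. Hence there is $n$ such that
\[
f^n(x)\in M,\qquad f^{n+m}(x)\in B,\qquad f^n(J_i)\cap f^{n+m}(J_i)\neq\emptyset .
\]
The arc $\beta$ from $f^n(x)$ to $f^{n+m}(x)$ lies in $f^n(J_i)\cup f^{n+m}(J_i)$. By Lemma~\ref{lem:exit}, it contains four of the arcs $J_1,\dots,J_8$. Take a point of $\beta$ between the second and the third of these, in the order along $\beta$. If it belongs to $f^n(J_i)$, then by uniqueness of arcs $f^n(J_i)$ contains the first two. Otherwise $f^{n+m}(J_i)$ contains the last two. As this holds for every $i$, Lemma~\ref{lem:entropy} gives $\htop(f)>0$, a contradiction.

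\smallskip
\noindent\textbf{Step 2.} \emph{There are compact sets $F_n$, $n\geq0$, such that $\mu(F_0)>0$ and, for every $n$,
\begin{enumerate}
\item[(a)] $f(F_n)\subset F_{n+1}$;
\item[(b)] $F_n\cap M$ is empty or of the form $M\cap[s,t]$ with $s\leq t$;
\item[(c)] $F_n$ does not meet both $M$ and $B$.
\end{enumerate}}

By Lemmas~\ref{lem:exit} and~\ref{lem:entropy}, for every $N$ one of the blocks $C_i$ has a crossing $\gamma_N$ such that none of the sets $f^n(\gamma_N)$, $0\leq n\leq N$, contains an exit from $M$. One block works for infinitely many $N$, and so for all $N$. Let $F_0$ be this block. If $f(F_n)\cap M=\emptyset$, put $F_{n+1}=f(F_n)$. Otherwise put
\[
F_{n+1}=f(F_n)\cup(M\cap[s,t]),
\]
where $s$ and $t$ are the least and the greatest points of $f(F_n)\cap M$. Then (a) and (b) hold.

We claim that $F_n\subset f^n(\gamma_N)$ for $n\leq N$. For $n=0$ this is Lemma~\ref{lem:crossings}(1). Suppose that it holds for some $n<N$, so that $f(F_n)\subset f^{n+1}(\gamma_N)$. There is something more to prove only when $s<t$ are as above. Then $f^{n+1}(\gamma_N)$ contains an arc from $s$ to $t$. This arc contains no exit from $M$, so it lies in $W$ by Lemma~\ref{lem:exit}, and it contains $M\cap[s,t]$ by Lemma~\ref{lem:crossings}(1). This proves the claim. If $F_n$ met both $M$ and $B$, then $f^n(\gamma_N)$ would contain an exit from $M$ for $N\geq n$. So (c) holds as well.

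\smallskip
\noindent\textbf{Step 3.} \emph{There is an eigenfunction $\varphi$ of modulus one, whose eigenvalue $\zeta$ is not a root of unity, and which has bounded variation on a Borel set $M'\subset M$ with $\mu(M\setminus M')=0$.}

Here variation refers to the order of $I$. By (a), the sets $f^{-n}F_n$ increase. Let $h$ be the indicator function of their union and put $h_n=U^{-n}h$. Then $\int h\,d\mu>0$, $h_n\geq0$, and
\begin{equation}\label{eq:approx}
\|1_{F_n}-h_n\|=\|1_{f^{-n}F_n}-h\|\longrightarrow0 .
\end{equation}
Suppose that $E_\rat h=h$. Then $E_\rat h_n=h_n$, and by (c) and \eqref{eq:approx},
\[
0\leq\int h_n\cdot E_\rat1_M\cdot E_\rat1_B\,d\mu\leq\min\Bigl\{\int_Mh_n\,d\mu,\ \int_Bh_n\,d\mu\Bigr\}\longrightarrow0 .
\]
But the Ces\`aro averages of $h_n$ converge in $L^2(\mu)$ to the positive constant $\int h\,d\mu$. This contradicts \eqref{eq:positive}.

Hence $c=\langle h,\varphi\rangle\neq0$ for some eigenfunction $\varphi$ of modulus one whose eigenvalue $\zeta$ is not a root of unity. The fixed space of $\zeta U^{-1}$ is $\C\varphi$. So the mean ergodic theorem and \eqref{eq:approx} give
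\[
\frac1N\sum_{n=0}^{N-1}\zeta^n1_{F_n}\longrightarrow c\varphi\quad\text{in }L^2(\mu).
\]
By (b), each function on the left has variation at most $2$ on $M$. A subsequence converges at every point of a Borel set $M'\subset M$ with $\mu(M\setminus M')=0$. The variation of $\varphi$ on $M'$ is then at most $2/|c|$.

\smallskip
\noindent\textbf{Step 4.} \emph{We have $\Lambda\cong\Z\times\Z_k$ for some $k\geq 1$.}

By Lusin's theorem, there is a compact set $K\subset M'$ with $\mu(K)>0$ such that $\varphi|_K$ is continuous. Identify $I$ with $[0,1]$, and extend $\operatorname{Re}\varphi|_K$ affinely over the gaps of $K$ and by constants beyond its extreme points. The extension is continuous and has bounded variation. By Banach's theorem, $K\cap\varphi^{-1}(z)$ is finite for Lebesgue almost every $z\in\T$. The image of $\mu$ under $\varphi$ is invariant under multiplication by $\zeta$, so it is the Lebesgue measure. Let $\mu=\int\mu_z\,dz$ be the disintegration of $\mu$ over $\varphi$. Since $\mu(K)>0$, the measures $\mu_z$ have atoms for a set of $z$ of positive measure.

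Under the Halmos--von Neumann isomorphism, $\varphi$ becomes a multiple of a character $\chi$, and almost every $\mu_z$ becomes a translate of the Haar measure of $\ker\chi$. So $\ker\chi$ is finite, and hence so is its dual group $\Lambda/\langle\zeta\rangle$. Thus $\Lambda$ is a finitely generated group of rank one. Its torsion part is a finite subgroup of $\T$, so it is cyclic. Therefore $\Lambda\cong\Z\times\Z_k$, and the dual group of $\Lambda$ is $\T\times\Z_k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ergodic} and~\ref{thm:peano}]
In Theorem~\ref{thm:ergodic}, all invariant measures are admissible by Remark~\ref{rem:admissible}. In Theorem~\ref{thm:peano}, $L$ is the set of local cut points of $X$, so $\mu$ is admissible. Now apply Theorems~\ref{thm:discrete} and~\ref{thm:classification}.
\end{proof}

\section{The Gehman dendrite and property (DS)}\label{sec:gehman}

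It remains to see that a copy of the Gehman dendrite always destroys property (DS), and to draw the conclusions. The construction below is that of \cite[Theorem 1.5]{LOZ} and the discussion following it, where the ambient space is a dendrite. We include it for completeness.

\begin{lem}\label{lem:bad}
If a compact metric space $X$ contains a copy of the Gehman dendrite, then some continuous map $f\colon X\to X$ with $\htop(f)=0$ has an ergodic measure without discrete spectrum.
\end{lem}
\begin{proof}
Identify the copy with the model $D$ from Section~\ref{sec:tools}. Let $g\colon D\to D$ collapse $e_0\cup e_1$ to $v_\emptyset$, map $e_{iw}$ linearly onto $e_w$ for $i\in\{0,1\}$ and $w\neq\emptyset$, and act on the ends as the shift. This map is continuous. Let $\Sigma\subset\{0,1\}^{\N}$ be a subshift of zero entropy with a non-atomic weakly mixing invariant measure $\nu$, such as the Chacon subshift. The union $D_\Sigma$ of all arcs from $v_\emptyset$ to points of $\Sigma$ is a dendrite with $g(D_\Sigma)\subset D_\Sigma$.

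Dendrites are absolute retracts \cite[Chapter V]{BorsukBook}, so there is a retraction $r\colon X\to D_\Sigma$. Put $f=g\circ r$. Every orbit of $f$ enters the closed invariant set $\Sigma\cup\{v_\emptyset\}$, which therefore carries all invariant measures. By the variational principle, $\htop(f)=0$. The measure $\nu$ is ergodic for $f$ and does not have discrete spectrum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2), and (2) implies (3) by Lemma~\ref{lem:bad}. Remark~\ref{rem:admissible} and Theorem~\ref{thm:discrete} show that (3) implies (1). Let $X$ be a Peano continuum. Then (3) implies (4) by Proposition~\ref{prop:gehman}. If (4) holds, then $X\setminus L$ is countable, so all invariant measures are admissible, and Theorem~\ref{thm:discrete} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:arcs}]
The first assertion follows from Proposition~\ref{prop:examples} and Theorem~\ref{thm:main}.

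Let $X$ be a quasi-graph. By \cite[Theorem 2.24]{MS}, it is the union of a graph $G$, which contains the center of every simple triod in $X$, and finitely many rays $\psi([0,\infty))$. Here each $\psi$ is a continuous injection without a limit at infinity, and $\psi(t)\in G$ only for $t=0$. In particular, $X$ is a countable union of arcs. Suppose that a simple closed curve meets $\psi((0,\infty))$. Then it contains this set, for otherwise there would be a triod with center outside $G$. But a continuous injection of $(0,\infty)$ into a circle has a limit at infinity, a contradiction. So all simple closed curves of $X$ lie in $G$, and there are finitely many of them.

A dendroid contains no simple closed curve, and each of its arcs extends to a maximal arc (see \cite{Borsuk}), which joins two endpoints. So a dendroid with countably many endpoints is a point or a countable union of arcs. This covers dendrites with countably many endpoints. Finally, a dendrite with uncountably many endpoints contains the Gehman dendrite \cite[Proposition 6.8]{ACPS}, so it fails (DS) by Lemma~\ref{lem:bad}.
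\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mobius}]
By \cite[Theorem 1.2]{HWY}, the required convergence holds for every homeomorphism of a compact metric space all of whose invariant measures have discrete spectrum. We reduce to this case. Fix $x\in X$ and let $X'$ be the disjoint union of $X$ and $\{0\}\cup\{1/k:k\geq1\}$. Extend $f$ to $X'$ by $0\mapsto0$, $1\mapsto x$ and $1/(k+1)\mapsto1/k$. Each invariant measure on $X'$ is a convex combination of the Dirac measure at $0$ and an invariant measure on $X$, so it has discrete spectrum by Theorem~\ref{thm:main}. The same holds for the induced homeomorphism of the inverse limit of $(X',f)$, because functions depending on a single coordinate are dense in $L^2$ of any of its invariant measures. Since $x$ has an infinite backward orbit in $X'$, it lifts to the inverse limit, and the conclusion follows.
\end{proof}

\begin{rem}
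Some assumption on $X$ is needed in Theorem~\ref{thm:main}. The cone over the Cantor set has only one branching point, so it contains no Gehman dendrite. It nevertheless fails (DS), as the cone over the Chacon subshift shows. Our results do not settle Question~\ref{q:main} for continua which are not quasi-Peano.
\end{rem}

\end{document}
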